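\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\mm{{\mathfrak m}}
\def\e{{\varepsilon}}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Regularity formulas for non-smooth monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under certain numerical hypotheses, Lam and Trung computed the Castelnuovo-Mumford regularity of monomial curves with exponent set $\{0\}\cup[a,b]\cup[c,d]$, and determined it up to one for $\{0\}\cup[a,b]\cup[c,e]\cup\{d\}$. We compute the regularity of the first family for all values of the parameters. For the second family we find the exact value under a much weaker hypothesis. This leads to a closed formula for curves with any prescribed pair of monomial singularities. For an arbitrary number of gaps, we replace the bounds of Lam and Trung by an optimal bound which holds without their inequalities.
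\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and $G$ a set of integers with $\{0,d\}\subseteq G\subseteq[0,d]$ and $\gcd G=1$, where $[u,v]$ denotes an interval of integers. Then
$$R=K[x^\alpha y^{d-\alpha}\mid \alpha\in G]$$
is the coordinate ring of a projective monomial curve of degree $d$. The maximal intervals of $[0,d]\setminus G$ are the {\em gaps} of $G$, and the length of a gap is its cardinality. We want to read off the Castelnuovo-Mumford regularity $\reg(R)$ from $G$.

The theorem of Gruson, Lazarsfeld and Peskine \cite{GLP} bounds $\reg(R)-1$ by the total length of the gaps. L'vovsky \cite{Lv} showed that the two longest gaps suffice. For smooth curves, Hellus, Hoa and St\"uckrad \cite{HHS} obtained a bound by a fraction of the longest gap. Exact values are known for curves in $\PP^3$ \cite{BCFH}, for smooth curves in $\PP^5$ \cite{Ni}, for generalized arithmetic sequences \cite{BGG}, and for several smooth or arithmetically Cohen-Macaulay families \cite{HHS,La}. More recently, $\reg(R)$ has been described by means of sumsets \cite{GG} and of Ap\'ery sets \cite{HT}; the latter paper also gives algorithms and new bounds.

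The work closest to ours is that of Lam and Trung \cite{LT}. Let $1<a<b<c-1$ and $\e=\min\{b,d-c\}$. They proved the following results \cite[Theorems 3.7 and 3.10]{LT}.\par
{\bf Type A}: If $G=\{0\}\cup[a,b]\cup[c,d]$ with $c<d$ and $2a-1\le b$, then $\reg(R)=\lfloor (c-b-2)/\e\rfloor+2$.\par
{\bf Type B}: If $G=\{0\}\cup[a,b]\cup[c,e]\cup\{d\}$ with $c<e<d-1$, $2a-1\le b$ and $c+d-1\le 2e$, then $\reg(R)$ equals $\lfloor (c-b-2)/\e\rfloor+2$ or $\lfloor (c-b-2)/\e\rfloor+3$.

For Type A we remove the hypothesis altogether. Theorem \ref{A} gives $\reg(R)$ for all $0<a\le b<c<d$. If $b-a\ge d-c$, the answer is
$$\reg(R)=\max\left\{\left\lceil\frac{d-1}{d-a}\right\rceil,\left\lceil\frac{d-b-1}{d-c}\right\rceil\right\}.$$
Otherwise it is a maximum of explicit terms attached to the Farey approximations of $a/c$ and $b/d$.

For Type B the exact value is a special case of the following result. The inequalities of Lam and Trung are its hypotheses for semigroups of the form $\{0\}\cup[a,\infty)$.
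\smallskip

\noindent{\bf Theorem \ref{closed}.} {\em Let $S,S'$ be numerical semigroups with multiplicities $a,a'$ and Frobenius numbers $F,F'$. Let $b\ge F+a$ and $b'\ge F'+a'$ be positive integers and $d\ge b+b'+2$. Put $H=S\cap[0,b]$, $H'=S'\cap[0,b']$ and $G=H\cup(d-H')$. Let $g$ and $g'$ be the largest integers not in $S+(d-H')$ and $S'+(d-H)$, respectively. Then}
$$\reg(R)=\max\{\lceil g/b\rceil,\lceil g'/b'\rceil\}.$$

We derive it from a more general formula (Theorem \ref{B}). That formula covers every set $\{0\}\cup[a,b]\cup[c,e]\cup\{d\}$ for which the finite Macaulayfication $R^*$ of $R$ has reduction number at most $2$. For fixed $a<b$ and $d-e<d-c$, this excludes only finitely many $d$. The formula has more than two terms, and Example \ref{middle} shows that the additional terms cannot be omitted.

For an arbitrary number of gaps we have the following bound. If $a<b$ or $a=1$, let $\kappa(a,b)$ be the least $\kappa\in\NN$ with $\kappa(b-a)\ge a-1$.
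\smallskip

\noindent{\bf Theorem \ref{bound}.} {\em Let $a,a'$ be the least positive elements of $G$ and $d-G$. Let $[a,b]\subseteq G$ and $[a',b']\subseteq d-G$ with $b+b'<d$. Assume that $a<b$ or $a=b=1$, and that $a'<b'$ or $a'=b'=1$. Let $\ell$ be the largest length of a gap between $b$ and $d-b'$. Then}
$$\reg(R)\le 1+\max\left\{\left\lceil\frac{\ell+\kappa(a,b)a}{b}\right\rceil,\left\lceil\frac{\ell+\kappa(a',b')a'}{b'}\right\rceil\right\}.$$

This bound is attained for all $a,b,a',b'$ and all large $\ell$. It implies the bound of Hellus, Hoa and St\"uckrad and the upper bounds of \cite[Theorems 3.4 and 3.9]{LT}, which require $2a-1\le b$ and $2a'-1\le b'$.

Two cases are left open. We have no formula for Type B when $R^*$ has reduction number greater than $2$. Moreover, Theorem \ref{bound} does not apply if $a>1$ and $a+1\notin G$, or in the symmetric situation.

\section{Finite Macaulayfication and sumsets}

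For a set $A$ of integers, $nA$ denotes the sum of $n$ copies of $A$, with $0A=\{0\}$, and $\langle A\rangle$ denotes the union of the sets $nA$. Put
$$G'=d-G,\qquad S=\langle G\rangle,\qquad S'=\langle G'\rangle.$$
Let $F,F'$ be the largest integers not in $S,S'$. We have $\nu\in nG$ if and only if $nd-\nu\in nG'$. The words ``by symmetry'' refer to the exchange of $G$ and $G'$. For $\nu\in S$, let $\delta(\nu)$ be the least $n$ with $\nu\in nG$.

Let $\mm$ be the maximal graded ideal of $R$ and $Q=(x^d,y^d)$. The finite Macaulayfication $R^*$ is spanned in degree $n$ by the monomials $x^\nu y^{nd-\nu}$ with $\nu\in S$ and $nd-\nu\in S'$. We have $H^1_\mm(R)\cong R^*/R$, and $H^2_\mm(R)_n$ has a basis indexed by the integers $\nu$ with $\nu\notin S$ and $nd-\nu\notin S'$. See \cite[Theorem 1.1]{LT} and \cite[Lemma 3.1]{HT}. The reduction numbers with respect to $Q$ satisfy $r_Q(R)\le\reg(R)$ and $r_Q(R^*)=2+\max\{n\mid H^2_\mm(R)_n\ne0\}$; see \cite[Proposition 3.2]{Tr} and \cite[Section 1]{LT}. We use these facts in the following form.

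\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
\item $\reg(R)\le N$ if and only if the following conditions hold for all $n\ge N$:\par
{\rm(i)} if $\nu\in S$ and $nd-\nu\in S'$, then $\nu\in nG$;\par
{\rm(ii)} every integer $\nu$ satisfies $\nu\in S$ or $(n-1)d-\nu\in S'$.
\item If $\delta(\nu)=n\ge1$ and $\nu-d\notin(n-1)G$, then $\reg(R)\ge n$.
\item $r_Q(R^*)\le2$ if and only if every integer $\nu$ satisfies $\nu\in S$ or $d-\nu\in S'$. This is the case if $F+F'<d$.
\end{enumerate}
\end{lem}

\begin{proof}
Conditions (i) and (ii) say that $H^1_\mm(R)_n=0$ and $H^2_\mm(R)_{n-1}=0$, which gives (1). In (2), the monomial $x^\nu y^{nd-\nu}$ lies in $R_n\setminus Q_n$, so $r_Q(R)\ge n$. For (3), note that (ii) for $n=2$ implies (ii) for all $n\ge2$ because $d\in S'$.
\end{proof}

We call a positive element $b\in G$ {\em full} for $G$ if $S\cap[0,nb]\subseteq nG$ for all $n\ge0$.

\begin{lem}\label{full}
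Let $b\in G$ be positive, $H=G\cap[0,b]$, and let $a$ be the least positive element of $G$. Assume that $H=\{0\}\cup[a,b]$, or that $H=\Sigma\cap[0,b]$ for a numerical semigroup $\Sigma$ whose Frobenius number is at most $b-a$. Then
$$nH=\langle H\rangle\cap[0,nb]\quad\text{for all }n\ge0,$$
and $b$ is full for $G$. In the second case, $\langle H\rangle=\Sigma$.
\end{lem}

\begin{proof}
In the first case, let $\nu\in[ia,ib]$ and $\nu\le nb$. If $i\le n$, then $\nu\in nH$. If $i>n$, then $\nu\in[na,nb]\subseteq nH$.

In the second case we show $\Sigma\cap[0,nb]\subseteq nH$ by induction on $n$. Let $\nu\in\Sigma$ with $b<\nu\le nb$, and let $\sigma$ be the least element of $\Sigma$ with $\sigma\ge\nu-b$. Then $\sigma\le(n-1)b$. Since $\Sigma\supseteq a\NN$, we also have $\sigma\le\nu-b+a-1$. Hence $\nu-\sigma\in[b-a+1,b]\subseteq H$, and $\sigma\in(n-1)H$ by induction.

Finally, let $\nu\in S\cap[0,nb]$. Then $\nu$ is the sum of some $\sigma\in\langle H\rangle$ and $i$ elements of $G$ greater than $b$. Thus $\sigma\le(n-i)b$, so $\sigma\in(n-i)H$ and $\nu\in nG$.
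\end{proof}

\begin{lem}\label{conductor}
Let $H=\{0\}\cup[a,b]$ with $a<b$ or $a=b=1$. Put $w=b-a$ and $\kappa=\kappa(a,b)$. For $p\ge0$, the set $\langle H\rangle+[0,pw]$ contains every $\nu\ge\max\{\kappa-p,0\}a$. Moreover, $\kappa a-1\notin\langle H\rangle$.
\end{lem}

\begin{proof}
Let $i=\lfloor\nu/a\rfloor$. Then $\nu-ia\le a-1\le(i+p)w$, so $\nu\in[ia,ib]+[0,pw]$. If $\kappa\ge1$, then $(\kappa-1)b<\kappa a-1<\kappa a$, which gives the last claim. For $\kappa=0$ it is trivial.
\end{proof}

\section{Regularity estimates}

If $b<c$ and $nb<\nu<nc$, division of $\nu-nb$ by $c-b$ gives
\begin{equation}\label{split}
\nu=\alpha+pb+qc,\qquad p,q\ge0,\quad p+q=n-1,\quad b\le\alpha<c.
\end{equation}
Decompositions of this kind were used in \cite{HHS} and \cite{LT}. In \cite{LT}, the numbers $p$ and $q$ are bounded separately, so that the two singular points contribute additively. We let the two ends of $G$ act together.

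\begin{thm}\label{bound}
Let $a,a'$ be the least positive elements of $G,G'$. Let $[a,b]\subseteq G$ and $[a',b']\subseteq G'$ with $b+b'<d$. Assume that $a<b$ or $a=b=1$, and that $a'<b'$ or $a'=b'=1$. Put $\kappa=\kappa(a,b)$ and $\kappa'=\kappa(a',b')$. Let $\ell$ be the largest length of a gap between $b$ and $d-b'$, with $\ell=0$ if there is none. Then
$$\reg(R)\le 1+\max\left\{\left\lceil\frac{\ell+\kappa a}{b}\right\rceil,\left\lceil\frac{\ell+\kappa'a'}{b'}\right\rceil\right\}.$$
For all such $a,b,a',b'$ and every $\ell\ge\max\{\kappa a,\kappa'a',1\}$, equality holds for some $G$.
\end{thm}

\begin{proof}
Put $c=d-b'$, $w=b-a$, $w'=b'-a'$, $H=\{0\}\cup[a,b]$, $H'=\{0\}\cup[a',b']$, and
$$B=b-H=[0,w]\cup\{b\},\qquad B'=b'-H'=[0,w']\cup\{b'\}.$$
By symmetry we may assume that $w\ge w'$. Let $n=m+1$, where
\begin{equation}\label{m}
mb\ge\ell+\kappa a,\qquad mb'\ge\ell+\kappa'a'.
\end{equation}
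We check the conditions of Lemma \ref{basic}(1). By Lemma \ref{conductor}, $F+F'<\kappa a+\kappa'a'\le md$, which gives (ii).

Suppose that $\nu\in S$, $nd-\nu\in S'$ and $\nu\notin nG$. Since $b$ and $b'$ are full for $G$ and $G'$, we have $nb<\nu<nc$. Write $\nu$ as in \eqref{split}. Then $\alpha\notin G$. Let $\alpha-t$ and $\alpha+t'$ be the nearest elements of $G$ below and above $\alpha$, so that $t+t'\le\ell+1$. Put
$$f=pb-t',\qquad f'=qb'-t.$$
We have $\nu=(\alpha+t')+f+qc$ and $c+B'\subseteq G$. If $f\in\langle H\rangle+qB'$, then $f\in pH+qB'$ by Lemma \ref{full}, and hence $\nu\in nG$. The same argument applies to $nd-\nu=(d-\alpha+t)+f'+p(d-b)$. Therefore,
\begin{equation}\label{miss}
f\notin\langle H\rangle+qB',\qquad f'\notin\langle H'\rangle+pB.
\end{equation}
In particular, $f\notin[pa,pb]$, so $t'>pw$.

Assume that $f'\ge0$. Since $[0,pw']\subseteq pB$, Lemma \ref{conductor} gives $f'<(\kappa'-p)a'$. Hence
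$$t+t'\ge qb'-(\kappa'-p)a'+1+pw'+1=mb'-\kappa'a'+2\ge\ell+2,$$
which is impossible. So $t>qb'$ and $t'\le\ell-qb'$. By \eqref{m}, this implies
$$f\ge\kappa a-q(b-b'),\qquad f\ge\kappa'a'+p(b-b'),\qquad pw<t'\le pb'-\kappa'a'.$$
Since $f\notin\langle H\rangle$, we have $f<\kappa a$, and the first inequality gives $b>b'$. The third gives $w<b'$ and $\kappa'a'<p(b'-w)\le pa'$. Thus $0<b-b'<a$ and $p>\kappa'$. The first two inequalities now yield
$$f\ge(\kappa-q)a,\qquad f\ge\kappa'(a'+b-b')=\kappa'(b-w')\ge\kappa'a.$$
So $i=\lfloor f/a\rfloor$ satisfies $i\ge\kappa-q$ and $i\ge\kappa'$.

There are $a'-1$ integers strictly between $w'$ and $b'$, and $iw\ge\kappa'w'\ge a'-1$. Therefore $[0,iw]+qB'=[0,iw+qb']$. On the other hand,
$$0\le f-ia\le a-1\le\kappa w\le(i+q)w\le iw+qb'.$$
Hence $f\in[ia,ib]+qB'$, which contradicts \eqref{miss}. This proves the bound.

For the last statement, take $d=b+b'+2\ell+2$ and $G=H\cup\{b+\ell+1\}\cup(d-H')$. The number $\nu=b+\ell+\kappa a$ lies in $\langle H\rangle$. It is less than $c$ and less than $2(b+\ell+1)$, and $\nu-(b+\ell+1)=\kappa a-1\notin\langle H\rangle$. So every expression of $\nu$ as a sum of elements of $G$ uses only $H$. By Lemma \ref{basic}(2), $\reg(R)\ge\delta(\nu)\ge\lceil\nu/b\rceil$. Together with the symmetric inequality, this gives equality.
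\end{proof}

\begin{rem}
Let $\ell\ge1$ and $\e=\min\{b,b'\}$. For smooth curves, $\kappa=\kappa'=0$, and we recover the bound $\lfloor(\ell-1)/\e\rfloor+2$ of \cite[Theorem 2.7]{HHS}. If $2a-1\le b$ and $2a'-1\le b'$, then $\kappa,\kappa'\le1$ and
$$\reg(R)\le\max\left\{\left\lfloor\frac{\ell+a-1}{b}\right\rfloor,\left\lfloor\frac{\ell+a'-1}{b'}\right\rfloor\right\}+2\le\left\lfloor\frac{\ell-1}{\e}\right\rfloor+3,$$
whereas \cite[Theorem 3.9(1)]{LT} gives $\lfloor(\ell+a+a'-1)/\e\rfloor+2$. The conditional upper bounds of \cite[Theorems 3.4 and 3.9]{LT} also follow, because $\lfloor(\ell+a-1)/b\rfloor\le\lfloor(\ell-1)/b'\rfloor$ whenever $b-a\ge b'$.
\end{rem}

\section{Regularity formulas for Type B}

In this section, $b$ and $c$ are consecutive elements of $G$ with $0<b<c-1$ and $c<d$. Put
$$b'=d-c,\qquad \ell=c-b-1,\qquad T=G\cap[c,d],\qquad T'=G'\cap[d-b,d].$$
For $q\ge0$ define
\begin{align*}
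g_q&=\max\big(S\setminus(S+(q+1)T)\big),& n_q&=q+\left\lceil(g_q-qd)/b\right\rceil,\\
g'_q&=\max\big(S'\setminus(S'+(q+1)T')\big),& n'_q&=q+\left\lceil(g'_q-qd)/b'\right\rceil.
\end{align*}
Since $g_q\le(q+1)c+F$, the inequality $n_q\ge q+3$ holds for only finitely many $q$. The same is true for $n'_q$.

\begin{thm}\label{B}
Assume that $b$ is full for $G$, that $b'$ is full for $G'$, and that $r_Q(R^*)\le2$. Then
$$\reg(R)=\max\big(\{2\}\cup\{n_q\mid n_q\ge q+3\}\cup\{n'_q\mid n'_q\ge q+3\}\big).$$
\end{thm}

\begin{proof}
Let $N$ denote the right-hand side. We first show that $\reg(R)\ge N$. The least element $\nu$ of $S$ congruent to $c-1$ modulo $d$ satisfies $\nu\notin G$ and $\nu-d\notin S$. So $\reg(R)\ge2$ by Lemma \ref{basic}(2).

Suppose that $n_q\ge q+3$, and put $n=n_q-1$. Then $n\ge q+2$ and $g_q>qd+(n-q)b$. An expression of $g_q$ as a sum of elements of $G$ has at most $q$ summands in $T$, and the other summands are at most $b$. Hence $g_q\notin nG$. Since $d\in T$, we have $g_q-(q+1)d\notin S$. By Lemma \ref{basic}(3), $(q+2)d-g_q\in S'$, and so $nd-g_q\in S'$. By Lemma \ref{basic}(1), $\reg(R)\ge n+1=n_q$. The numbers $n'_q$ are treated by symmetry.

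Conversely, let $n\ge N$. Condition (ii) of Lemma \ref{basic}(1) holds because $n\ge2$. Suppose that $\nu\in S$, $\nu'=nd-\nu\in S'$ and $\nu\notin nG$. By fullness, $nb<\nu<nc$. Write $\nu$ as in \eqref{split}. Then $b<\alpha<c$ and $\nu'=(d-\alpha)+qb'+p(d-b)$.

If $\nu\in\sigma+(q+1)T$ with $\sigma\in S$, then $\sigma\le\nu-(q+1)c<pb$. This gives $\sigma\in pG$ and $\nu\in nG$, which is false. Hence $\nu\le g_q$. By symmetry, $\nu'\le g'_p$.

We claim that
\begin{equation}\label{alt}
\big(p\ge1\text{ and }\nu>qd+(p+1)b\big)\quad\text{or}\quad\big(q\ge1\text{ and }\nu'>pd+(q+1)b'\big).
\end{equation}
If $q=0$, the first alternative holds because $\nu>nb$. If $p=0$, the second holds. Let $p,q\ge1$. We have $(\nu-qd)+(\nu'-pd)=d$. By Lemma \ref{basic}(3) and symmetry, we may assume that $\nu-qd\in S$. Since $\nu-qd\notin(p+1)G$, fullness forces $\nu-qd>(p+1)b$. This proves \eqref{alt}.

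The first alternative gives $n_q\ge q+p+2=n+1$ and $n_q\ge q+3$. The second gives $n'_p\ge n+1$ and $n'_p\ge p+3$. Both contradict $n\ge N$.
\end{proof}

Under the next hypotheses only the terms with $q=0$ matter.

\begin{thm}\label{closed}
Let $S,S'$ be numerical semigroups with multiplicities $a,a'$ and Frobenius numbers $F,F'$. Let $b\ge F+a$ and $b'\ge F'+a'$ be positive integers and $d\ge b+b'+2$. Put $H=S\cap[0,b]$, $H'=S'\cap[0,b']$ and $G=H\cup(d-H')$. Let $g$ and $g'$ be the largest integers not in $S+(d-H')$ and $S'+(d-H)$, respectively. Then
$$\reg(R)=\max\{\lceil g/b\rceil,\lceil g'/b'\rceil\}.$$
\end{thm}

\begin{proof}
Put $c=d-b'$. By Lemma \ref{full} and the inequality $c>F$, the set $G$ generates $S$ and $b$ is full for $G$. The symmetric statements hold for $G'$. As $F+F'<d$, Theorem \ref{B} applies.

Let $B'=b'-H'=T-c$. Let $C_q$ be the least integer such that $S+(q+1)B'$ contains all integers $\ge C_q$. Then $F+1\ge C_0\ge C_1\ge\cdots\ge0$. Since $c-1>F$, we have
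\begin{equation}\label{nq}
g_q=(q+1)c-1+C_q,\qquad n_q=1+q+\left\lceil\frac{\ell+C_q-qb'}{b}\right\rceil.
\end{equation}
In particular, $g=g_0$ and $n_0=\lceil g/b\rceil\ge2$. Similarly, $n'_0=\lceil g'/b'\rceil\ge1+\lceil\ell/b'\rceil$. By symmetry, it remains to show that $n_q\le\max\{n_0,n'_0\}$ whenever $q\ge1$ and $p:=n_q-q-2\ge1$.

If $b'\ge b$, then $n_q\le n_0$ by \eqref{nq}. Let $b'<b$. We claim that
\begin{equation}\label{C}
C_q\le p(b-b').
\end{equation}
By Lemma \ref{full}, $2B'=2b'-2H'\supseteq[0,2b'-F'-1]\supseteq[0,b']$. If $a-1\le b'$, then $S+2B'=\NN$ and $C_q=0$. Otherwise, $b-b'\ge F+a-b'>F+1\ge C_q$. This proves \eqref{C}.

By \eqref{nq}, $pb+qb'<\ell+C_q$. Together with \eqref{C}, this gives $(p+q)b'<\ell$. Therefore $n_q=p+q+2\le1+\lceil\ell/b'\rceil\le n'_0$.
\end{proof}

We can now decide between the two values in \cite[Theorem 3.10]{LT}.

\begin{cor}\label{B1}
Let $1<a<b<c<e<d-1$ with $b<c-1$, $2a-1\le b$ and $c+d-1\le2e$. Let $G=\{0\}\cup[a,b]\cup[c,e]\cup\{d\}$. Then $\reg(R)=\max\{\lceil g/b\rceil,\lceil g'/(d-c)\rceil\}$, where
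\begin{align*}
g&=\begin{cases}c-1&\text{if }a-1\le e-c,\\ d-1&\text{if }a-1=d-c,\\ a+c-1&\text{otherwise,}\end{cases}\\
g'&=\begin{cases}d-b-1&\text{if }d-e-1\le b-a,\\ d-1&\text{if }d-e-1=b,\\ 2d-b-e-1&\text{otherwise.}\end{cases}
\end{align*}
\end{cor}

\begin{proof}
Apply Theorem \ref{closed} to $S=\{0\}\cup[a,\infty)$, $S'=\{0\}\cup[d-e,\infty)$ and $b'=d-c$. We have $S+T=[c,e]\cup\{d\}\cup[a+c,\infty)$, which gives $g$. The value of $g'$ follows by symmetry.
\end{proof}

Without the inequalities $2a-1\le b$ and $c+d-1\le 2e$, we have the following result.

\begin{cor}\label{B2}
Fix integers $0<a<b$ and $0<a'<b'$. For $d\ge b+b'+2$, let $G=\{0\}\cup[a,b]\cup[d-b',d-a']\cup\{d\}$.
\begin{enumerate}[\rm(1)]
\item The formula of Theorem \ref{B} holds if $d\ge\kappa(a,b)a+\kappa(a',b')a'-1$.
\item For all sufficiently large $d$, $\reg(R)=\max\{\lceil g_0/b\rceil,\lceil g'_0/b'\rceil\}$.
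\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{full} gives fullness, and Lemma \ref{conductor} gives $F+F'<d$ in (1).

For large $d$, the semigroups $S,S'$ do not depend on $d$, and \eqref{nq} and its symmetric version hold. So the proof of Theorem \ref{closed} applies once we know \eqref{C} for $b'<b$. Since $0,1\in B'$, we have $C_q=0$ for $q\ge a$. For $q<a$, we have $C_q\le F+1$, while $p$ tends to infinity with $d$.
\end{proof}

The two-term formula does not hold in the whole range of Corollary \ref{B2}(1).

\begin{ex}\label{middle}
Let $G=\{0,4,5,6,14,15,18\}$. Then $b=6$, $b'=4$, $F=7$ and $F'=5$. We find $g_0=17$, $g_1=31$, $g_q=14q+13$ for $q\ge2$, and $g'_q=12q+11$ for all $q$. The terms occurring in Theorem \ref{B} are $n_0=n'_0=3$ and $n_1=4$. Hence $\reg(R)=4>\max\{n_0,n'_0\}$. Indeed, $31\notin3G$, although $31\in S$ and $54-31\in S'$.
\end{ex}

\section{Regularity formulas for Type A}

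Let $G=\{0\}\cup[a,b]\cup[c,d]$, where $0<a\le b<c<d$ are arbitrary. Put $w=b-a$ and $z=d-c$. Then $G'=[0,z]\cup[d-b,d-a]\cup\{d\}$ and $S'=\NN$. Let $J=\lfloor(d-1)/(d-b)\rfloor$, and let $h$ be the largest of the four numbers
\begin{gather*}
\left\lceil\frac{d-1}{d-a}\right\rceil,\qquad\left\lceil\frac{d-b-1}{z}\right\rceil,\\
J-1+\left\lceil\frac{d-b-1-(J-1)w}{z}\right\rceil,\qquad J+\left\lceil\frac{d-1-J(d-a)}{z}\right\rceil.
\end{gather*}

\begin{lem}\label{h}
We have $[0,d-1]\subseteq nG'$ if and only if $n\ge h$. Moreover, $\reg(R)$ is the largest among $h$ and the numbers $\delta(\nu)$ with $\nu\in S$ and $\nu\le(\delta(\nu)-1)d$.
\end{lem}

\begin{proof}
The sums of $n$ elements of $G'\setminus\{d\}$ form the intervals
$$I_i=[i(d-b),\,i(d-a)+(n-i)z],\qquad 0\le i\le n.$$
Both endpoints increase with $i$. Hence these intervals cover $[0,d-1]$ if and only if $n(d-a)\ge d-1$ and
$$i(d-a)+(n-i)z\ge\min\{(i+1)(d-b),d\}-1\quad\text{for }0\le i\le J.$$
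(For $i>n$, this inequality follows from $n(d-a)\ge d-1$.) For $i\le J-1$ both sides are linear in $i$. So it is enough to test $i=0,J-1,J$, and we obtain the condition $n\ge h$.

Lemma \ref{basic}(2), applied to $G'$, now gives $\reg(R)\ge h$. Let $n\ge h$. An integer $\nu>(n-1)d$ has the form $n'd-\nu'$ with $n'\ge n$ and $0\le\nu'<d$. Then $\nu'\in n'G'$, so $\nu\in S$. Thus condition (ii) of Lemma \ref{basic}(1) holds. Condition (i) fails exactly when some $\nu\in S$ satisfies $\nu\le nd$ and $\delta(\nu)>n$. The second statement follows.
\end{proof}

The numbers $\delta(\nu)$ are governed by a Euclidean recursion. Such recursions are classical for the Frobenius problem with three generators \cite{Ro} and for toric ideals of codimension two \cite{BGM,BCFH}. A use of Farey fractions for the regularity of curves given by generalized arithmetic progressions is also mentioned in \cite{Fa}. In our situation two slopes, $a/c$ and $b/d$, have to be approximated at the same time.

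For $v=(v_1,v_2)\in\ZZ^2$ put
$$\lambda(v)=v_2c-v_1a,\qquad\mu(v)=v_1b-v_2d.$$
Start with the pair $(u,v)$, where $u=(1,0)$ and $v=(1,1)$. Given $(u,v)$, put $s=u+v$ and proceed as follows.
\begin{enumerate}[\rm(a)]
\item If $\lambda(s)\le0<\mu(s)$, continue with $(s,v)$.
\item If $\mu(s)\le0<\lambda(s)$, continue with $(u,s)$.
\item If $\lambda(s)\le0$ and $\mu(s)\le0$, stop.
\item If $\lambda(s)>0$ and $\mu(s)>0$, stop, and call $(u,s)$ and $(s,v)$ {\em terminal pairs}.
\end{enumerate}
The starting pair and the pairs produced in (a) and (b) are called {\em ordinary}. Every ordinary pair is a basis of $\ZZ^2$ and satisfies
\begin{equation}\label{signs}
\lambda(u)\le0<\mu(u),\qquad\mu(v)\le0<\lambda(v).
\end{equation}
The positive integer $\mu(u)-\lambda(u)+\lambda(v)-\mu(v)$ decreases at each step, so the recursion stops. Case (d) requires $w>0$, because $\lambda(s)+\mu(s)=s_1w-s_2z$.

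For an ordinary or terminal pair $(u,v)$, put $\Lambda=\mu(u)+\lambda(v)-2$, $m=u_1+v_1-1$, and
$$\Phi(u,v)=\begin{cases}m+\lfloor(\Lambda-mw)/z\rfloor&\text{if $(u,v)$ is ordinary and }\Lambda\ge mw,\\ \lfloor\Lambda/w\rfloor&\text{otherwise.}\end{cases}$$

\begin{thm}\label{A}
Let $0<a\le b<c<d$ and $G=\{0\}\cup[a,b]\cup[c,d]$.
\begin{enumerate}[\rm(1)]
\item If $b-a\ge d-c$, then $\reg(R)=\max\left\{\left\lceil\dfrac{d-1}{d-a}\right\rceil,\left\lceil\dfrac{d-b-1}{d-c}\right\rceil\right\}$.
\item If $b-a<d-c$, then $\reg(R)$ is the largest among $h$ and the numbers $\Phi(u,v)$, where $(u,v)$ is a terminal pair or an ordinary pair with $v\ne(1,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $n$ be at least the stated maximum. The endpoints of each $I_i$ differ by $iw+(n-i)z\ge nz\ge d-b-1$. Hence these intervals cover $[0,n(d-a)]\supseteq[0,d-1]$. So the stated maximum equals $h$.

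Suppose that $\delta(\nu)=n+1$ and $\nu\le nd$ with $n\ge h$. Then $\nu\ge(n+1)a$, so $0\le nd-\nu\le n(d-a)$. This gives $nd-\nu\in nG'$ and $\nu\in nG$, a contradiction. Now (1) follows from Lemma \ref{h}.

(2) A {\em representation} of $\nu$ is a quadruple $(j,k,\alpha,\beta)\in\NN^4$ with
$$\nu=ja+kc+\alpha=jb+kd-\beta.$$
A quadruple represents some integer if and only if $\alpha+\beta=jw+kz$. We have $\nu\in nG$ if and only if $\nu$ has a representation with $j+k\le n$.

A {\em move} for a representation is a vector $r\in\ZZ^2$ with $1\le r_1\le j$ and $0\le r_2\le r_1$. It is {\em available} if $\lambda(r)\le\alpha$ and $\mu(r)\le\beta$. This means precisely that $\nu$ has a representation beginning with $(j-r_1,k+r_2)$.

We say that a representation {\em fits} a pair $(u,v)$ if $\beta<\mu(u)$, $\alpha<\lambda(v)$, and, when the pair is ordinary, $j\le m$. In this case $jw+kz\le\Lambda$. Since $w<z$, we get
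$$(j+k)w\le\Lambda,\qquad\text{and}\qquad(j+k)z\le\Lambda+m(z-w)\ \text{ for an ordinary pair}.$$
Hence $j+k\le\Phi(u,v)$. Equality is attained by a fitting representation: take $j=m$ in the first case of the definition of $\Phi$ and $k=0$ in the second, and then choose $\alpha<\lambda(v)$ and $\beta<\mu(u)$ with $\alpha+\beta=jw+kz$.
\smallskip

{\em Upper bound.} Let $\delta(\nu)=n$ and $\nu\le(n-1)d$. Choose a representation with $j+k=n$ and $k$ maximal. Then no move is available, and
\begin{equation}\label{far}
j(d-b)+\beta=nd-\nu\ge d.
\end{equation}
We have $j\ge1$, since otherwise $\nu\in[nc,(n-1)d]\subseteq(n-1)G$. As $(1,0)$ and $(1,1)$ are not available, the starting pair satisfies $\beta<\mu(u)$ and $\alpha<\lambda(v)$.

Suppose that an ordinary pair satisfies these two inequalities, but $j>m$. Then $s=u+v$ is a move, so $\beta<\mu(s)$ or $\alpha<\lambda(s)$. This excludes (c). In cases (a) and (b), the next pair satisfies the two inequalities. In case (d), one of the terminal pairs does. Thus the representation fits some pair $(u,v)$, and $n\le\Phi(u,v)$.

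If this pair is ordinary with $v=(1,1)$, then $u=(m,m-1)$. Hence $\beta<\mu(u)=d-m(d-b)\le d-j(d-b)$, contrary to \eqref{far}. By Lemma \ref{h}, $\reg(R)$ is at most the stated number.
\smallskip

{\em Lower bound.} We first show that a representation fitting a pair has no available move. Let $(u,v)$ be ordinary, and write a move as $r=iu+i'v$. At least one of the integers $i,i'$ is positive.

If the representation fits $(u,v)$, then $i,i'$ are not both positive, because $r_1\le m$. By \eqref{signs}, $i'\le0$ gives $\mu(r)\ge\mu(u)>\beta$, and $i\le0$ gives $\lambda(r)\ge\lambda(v)>\alpha$.

Suppose that the representation fits the terminal pair $(u,s)$, where $s=u+v$. If $i'\le0$, then $\mu(r)\ge\mu(u)>\beta$ as before. If $i'\ge1$, write $r=(i-i')u+i's$. Then $\mu(r)\ge\mu(u)>\beta$ if $i>i'$, and $\lambda(r)\ge\lambda(s)>\alpha$ if $i\le i'$. The terminal pair $(s,v)$ is treated in the same way, with $u,v$ and $\lambda,\mu$ exchanged.

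Now take one of the pairs in the statement with $n=\Phi(u,v)\ge1$. Choose a fitting representation of some $\nu$ with $j+k=n$ as described above. Then $j\ge1$. Suppose that $\nu$ has another representation, beginning with $(j',k')$, such that $j'+k'\le n$. If $k'\ge k$, then $(j-j',k'-k)$ is an available move, which is impossible. If $k'<k$ and $j'+k'<n$, then
$$\beta\ge(j-j')b+(k-k')d\ge b,$$
so $(1,0)$ is available, which is also impossible. Hence $\delta(\nu)=n$.

If $k=0$, the same argument shows that there is no representation with $k'\ge1$ and $j'+k'\le n$. Thus $\nu-d\notin(n-1)G$, and $\reg(R)\ge n$ by Lemma \ref{basic}(2).

If $k\ge1$, then the pair is ordinary, $j=m\ge v_1$, and $v_2<v_1$ because $v\ne(1,1)$. From $\mu(v)\le0$ we get $v_1(d-b)\ge d$. Therefore $nd-\nu\ge j(d-b)\ge d$, and $\reg(R)\ge n$ by Lemma \ref{h}.
\end{proof}

Both kinds of pairs are needed in Theorem \ref{A}(2).

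\begin{ex}
Let $G=\{0,3t+1,6t-1,6t,6t+1\}$ with $t\ge2$. Then $w=0$, $z=2$ and $h=\lceil(3t+1)/2\rceil$. There are no terminal pairs. The ordinary pairs with $v\ne(1,1)$ are $u=(2,1)$, $v=(2i-1,i)$ for $2\le i\le t$, and they give $\Phi(u,v)=2i+\lfloor3(t-i)/2\rfloor$. Hence $\reg(R)=2t$. The expression of \cite[Theorem 3.7]{LT} equals $\lfloor3t/2\rfloor$ here. So outside its hypotheses, that formula can be wrong by an arbitrarily large amount.
\end{ex}

\begin{ex}
Let $G=\{0\}\cup[30,33]\cup[61,65]$. Then $h=8$. The recursion stops at once in case (d), with $s=(2,1)$ and $\lambda(s)=\mu(s)=1$. The terminal pairs have $\Lambda=32$ and $\Lambda=30$. Since $w=3$, we obtain $\reg(R)=10$.
\end{ex}

\end{document}
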